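\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\co{\colon\thinspace}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Ad}{Ad}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title[Obstructions to nonnegative curvature by averaging]
{Obstructions to nonnegative curvature\\ by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Belegradek and Kapovitch that
nonzero rational characteristic classes of a nonnegatively curved
manifold remain nonzero in the universal cover. The proof includes the
Euler class and Ricci curvature versions, and it does not use the
splitting of a finite cover.
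\end{abstract}
\maketitle

\section{Introduction}

The soul theorem of Cheeger and Gromoll~\cite{CG} presents every open
complete manifold of nonnegative sectional curvature as a vector bundle
over a closed one. Not all bundles arise this way. \"Ozaydin and
Walschap~\cite{OW} found the first exceptions, over flat manifolds, and
Belegradek and Kapovitch found many more by proving the following
theorem~\cite[Propositions 1.1 and 3.4]{BK}. (Manifolds are connected,
characteristic classes are rational, and $Q$ is a polynomial with
rational coefficients.)

\begin{thm}\label{main}
Let $N$ be a complete manifold of nonnegative sectional curvature, with
universal cover $q\co\tilde N\to N$.
\begin{enumerate}
\item[(a)] If the class $Q(p_1(TN),p_2(TN),\dots)$ is nonzero, then so
is its pullback to $\tilde N$.
\item[(b)] Suppose that $N$ is the total space of an oriented vector
bundle $\xi$ over a closed manifold $B$. If the class
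$Q(e(\xi),p_1(TN|_B),p_2(TN|_B),\dots)$ is nonzero, then so is its
pullback to $\tilde B=q^{-1}(B)$.
\end{enumerate}
\end{thm}

These classes then survive in every intermediate cover as well. In (b)
the zero section $B$ need not be a soul, and need not be orientable. The
nonexistence results for vector bundles in~\cite[Sections 5 and 7]{BK}
use curvature only through~\ref{main}.

There is also a version for Ricci curvature. Call a pair $(N,S)$
\emph{admissible} if $N$ is complete with nonnegative Ricci curvature,
$S\subset N$ is a compact totally geodesic submanifold without boundary,
$\pi_1(S)\to\pi_1(N)$ is an isomorphism, and every line of
$\tilde S=q^{-1}(S)$ is a line of $\tilde N$. Here a line is a geodesic
defined on $\R$ that minimizes length between any two of its points.
The next statement combines Proposition~2.2 and Lemma~3.1 of~\cite{BK}.

\begin{thm}\label{ricci}
Let $(N,S)$ be admissible and let $\nu$ be the normal bundle of $S$,
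oriented if $Q$ involves the Euler class. If the class
$Q(e(\nu),p_1(TN|_S),p_2(TN|_S),\dots)$ is nonzero, then so is its
pullback to $\tilde S$.
\end{thm}

The proof in~\cite{BK} starts by writing $\tilde S=C\times\R^k$ with $C$
compact. Its main work is to turn this into a splitting of a
\emph{finite} cover of $(N,S)$ as the product of a torus and a simply
connected pair. For this one uses Bieberbach's theorem to see that
$\pi_1(N)$ is virtually abelian, deforms the deck action inside a compact
abelian group, and identifies the resulting quotients by the covering
homotopy theorem. A more general deformation theorem had been proved by
Wilking~\cite{Wil}, and the later papers~\cite{BK2,Bel} also rest on the
splitting of a finite cover.

We keep the first step and dispense with the rest. The Chern--Weil form
of the class in question, lifted to $C\times\R^k$, comes from $C$. If it
is exact there, then averaging over a compact group of isometries of $C$
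gives a primitive that descends to $S$. Nothing about the algebraic
structure of $\pi_1(N)$ is needed, and the only results on nonnegative
curvature that we quote are the soul theorem and the Cheeger--Gromoll
splitting theorem.

The closest earlier argument known to us is that of~\cite{OW}, where the
normal bundle of a flat soul is shown to be flat. This is the case where
$C$ is a point, so that the form vanishes and there is nothing to
average. Averaging forms over a compact group is a classical device
going back to \'E.~Cartan.

Section~\ref{sec:split} splits the universal cover, and
section~\ref{sec:obstr} proves both theorems. Section~\ref{sec:finite}
is a supplement which these proofs do not use. It recovers the splitting
of a finite cover from an explicit formula.

\section{Splitting in the universal cover}\label{sec:split}

We use the two theorems of Cheeger and Gromoll in the following form.

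\smallskip\noindent
\textbf{Soul theorem}~\cite{CG}. \emph{A complete manifold $N$ of
nonnegative sectional curvature contains a compact totally geodesic
submanifold $S$ without boundary, called a soul, such that
$S\hookrightarrow N$ is a homotopy equivalence and every geodesic
segment with endpoints in $S$ lies in $S$.} (If $N$ is closed, then
$S=N$.)

\smallskip\noindent
\textbf{Splitting theorem}~\cite{CG2}. \emph{In a complete manifold of
nonnegative Ricci curvature every line is a Riemannian factor. In
particular, its velocity extends to a parallel vector field.}
\smallskip

If $S$ is a soul, then $(N,S)$ is admissible. Indeed, a minimizing
segment of $\tilde N$ with endpoints in $\tilde S$ projects into $S$,
and so lies in $\tilde S$. Hence distances in $\tilde S$ agree with
those in $\tilde N$.

The following lemma is the step we share with~\cite{BK}. The compactness
argument in it is due to Cheeger and Gromoll~\cite{CG2}. From now on
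$\pi$ is the deck group of $q$.

\begin{lem}\label{split}
If $(N,S)$ is admissible, then there is an isometric splitting
$(\tilde N,\tilde S)=(M\times\R^k,\,C\times\R^k)$ such that $C$ is
compact and every element of $\pi$ is the product of an isometry of $M$
preserving $C$ and an isometry of $\R^k$.
\end{lem}

\begin{proof}
Let $V$ be the space of parallel vector fields on $\tilde N$ that are
tangent to $\tilde S$. By the de Rham decomposition theorem,
$\tilde N=M\times\R^k$, where $V$ consists of the constant fields along
$\R^k$. The flows of these fields preserve $\tilde S$, so
$\tilde S=C\times\R^k$ for a complete connected submanifold
$C\subset M$. The group $\pi$ preserves $\tilde S$, hence $V$, and
therefore acts by products of isometries as claimed.

Since $S$ is compact, the $\pi$-translates of some compact set
$D\subset C$ cover $C$. Suppose that $C$ is not compact. Then for each
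$j$ it contains a unit speed minimizing segment
$\sigma_j\co[-j,j]\to C$, which we may translate so that
$\sigma_j(0)\in D$. A subsequence converges to a line $\sigma$ of
$C=C\times\{0\}$. This is a line of $\tilde S$, hence of $\tilde N$, so
$\sigma'(0)$ extends to a parallel field $X$ on $\tilde N$. Because
$\tilde S$ is connected and totally geodesic, $X$ is tangent to it
everywhere. Thus $X\in V$, whereas the unit vector $\sigma'(0)$ is
orthogonal to $\R^k$. This is a contradiction.
\end{proof}

\begin{rmk}
In~\cite[Proposition 2.2]{BK} the submanifold $S$ is said to be
isometrically embedded. We understand this to include being totally
geodesic, which the holonomy argument given there requires. It holds in
both situations named in~\cite{BK}, where $S$ is totally convex or is
the image of a distance nonincreasing retraction.
\end{rmk}

\section{Obstructions from characteristic forms}\label{sec:obstr}

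Recall from Chern--Weil theory~\cite[Appendix C]{MS} that the Pontrjagin
classes of a Euclidean vector bundle with a metric connection are
represented by closed forms which are polynomials in the entries of the
curvature matrix. The same holds for the Euler class if the bundle is
oriented. A rational class vanishes if and only if its image in de Rham
cohomology does.

\begin{proof}[Proof of~\ref{ricci}]
Working one degree at a time, we may assume that the class is
homogeneous of positive degree. Give $TN|_S$ the Levi-Civita connection
of $N$. It preserves $\nu$ since $S$ is totally geodesic. So the class
is represented by a closed form $\omega$ on $S$ which is locally a
polynomial in the $2$-forms $\langle R(\cdot,\cdot)E_i,E_j\rangle$,
where $R$ is the curvature tensor of $N$ and $(E_i)$ is an orthonormal
frame of $TS\oplus\nu$. Assuming that $q^*\omega$ is exact, we show that
$\omega$ is exact.

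Split $\tilde S=C\times\R^k$ by~\ref{split}, and let
$r\co\tilde S\to C$ be the projection, which is $\pi$-equivariant.
A constant field $X$ along $\R^k$ is parallel on $\tilde N$, so
$R(X,\cdot)=0$. Hence $\iota_Xq^*\omega=0$, and since $\omega$ is
closed, also $\mathcal L_Xq^*\omega=0$. These two equations say that
\[
q^*\omega=r^*\beta,\qquad\text{where }\ \beta=q^*\omega|_{C\times\{0\}}.
\]
The form $\beta$ is $\pi$-invariant because $r^*$ is injective. It is
the restriction of an exact form, so $\beta=d\alpha$ for some form
$\alpha$ on $C$.

Let $G$ be the group of isometries of $C$ that preserve $\beta$. As $C$
is compact, $G$ is a compact Lie group, and $\pi$ acts on $C$ through
$G$. Using the Haar probability measure, set
\[
\bar\alpha=\int_G g^*\alpha\,dg .
\]
Then $\bar\alpha$ is $G$-invariant and
$d\bar\alpha=\int_G g^*\beta\,dg=\beta$. Therefore $r^*\bar\alpha$ is a
$\pi$-invariant primitive of $q^*\omega$, and it descends to a primitive
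of $\omega$ on $S=\tilde S/\pi$.
\end{proof}

\subsection*{From the soul to the base}
It remains to compare the Euler classes of $\xi$ and $\nu$. As
in~\cite[Section 3]{BK}, this is done by Poincar\'e duality.

\begin{proof}[Proof of~\ref{main}]
(a) Restriction to a soul $S$ is an isomorphism in cohomology. So
by~\ref{ricci} the class has nonzero pullback to $\tilde S$, and hence
to $\tilde N$.

(b) Pullback to a double cover is injective in rational cohomology, so
we may assume that $B$, and with it $N$, is oriented. A soul $S$ is a
closed manifold homotopy equivalent to $B$. It is therefore orientable
and of the same dimension $d$, and we orient it so that $[S]=[B]$ in
$H_d(N;\Z)\cong\Z$. This orients $\nu$. Let $u\in H^*(N;\mathbb Q)$ be
the image of the compactly supported Poincar\'e dual of this homology
class. The dual of a closed oriented submanifold restricts on it to the
Euler class of its normal bundle, so $u|_B=e(\xi)$ and $u|_S=e(\nu)$.

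Put $z=Q(u,p_1(TN),p_2(TN),\dots)$. By hypothesis $z|_B\ne0$, so
$z\neq0$ and $z|_S\neq0$. Now~\ref{ricci} gives $q^*z\neq0$. Since
$\tilde N$ is a vector bundle over $\tilde B$, the restriction of $q^*z$
to $\tilde B$ is nonzero.
\end{proof}

\begin{ex}
Here is a typical application, taken from~\cite[Corollary 5.1]{BK}. Let
$\eta$ be a bundle over a closed manifold $Y$, let $\xi$ be a bundle
over a torus $T^n$, and let $N$ be the total space of $\eta\times\xi$.
Take the largest $i,j\geq0$ with $p_i(TY\oplus\eta)\ne0$ and
$p_j(\xi)\ne0$. Then
\[
p_{i+j}(TN|_{Y\times T^n})=p_i(TY\oplus\eta)\times p_j(\xi)\neq0 .
\]
If $j>0$, this class vanishes on $Y\times\R^n$, so $N$ has no complete
metric of nonnegative sectional curvature.
\end{ex}

\section{Finite covers revisited}\label{sec:finite}

The splitting of a finite cover~\cite{Wil},
\cite[Proposition 2.2]{BK} has other uses, so we show how it too follows
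from~\ref{split}. The equivariant logarithm below comes from Wilking's
argument as presented in~\cite[Section 2]{Bel}, and untwisting a flat
bundle over a torus goes back to~\cite{CG}. The saving is that the whole
deformation is written as a conjugation. This makes the freeness of the
deformed actions and the diffeomorphisms between their quotients
automatic.

\begin{prop}\label{finite}
In the setting of~\ref{split} there is a smooth family $\Phi_t$,
$t\in[0,1]$, of diffeomorphisms of the pair $(\tilde N,\tilde S)$ such
that $\Phi_0=\mathrm{id}$, each action
$\rho_t(\gamma)=\Phi_t\gamma\Phi_t^{-1}$ of $\pi$ is isometric, and
$\rho_1$ maps a finite index subgroup $\Gamma\subset\pi$ onto a lattice
of translations of the factor $\R^k$. In particular, $\Gamma\cong\Z^k$,
all the pairs $(\tilde N,\tilde S)/\rho_t(\pi)$ are diffeomorphic to
$(N,S)$, and $(\tilde N,\tilde S)/\Gamma$ is diffeomorphic to
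$(M\times T^k,C\times T^k)$.
\end{prop}

\begin{proof}
Write $\gamma(m,v)=(g_\gamma m,A_\gamma v+b_\gamma)$. Since $C$ is
compact, the $g_\gamma$ lie in a compact subgroup of $\Iso(M)$, namely
the stabilizer of $C$, and the action of $\pi$ on $\R^k$ is properly
discontinuous and cocompact. Its kernel $F$ is finite. By Bieberbach's
theorem the subgroup $\pi'=\{\gamma: A_\gamma=1\}$ has finite index, and
its translation vectors form a lattice.

Let $H$ be the identity component of the closure of
$\{g_\gamma:\gamma\in\pi'\}$. Commutators in $\pi'$ lie in $F$, so the
commutator map of the connected group $H$ has finite image and is
constant. Thus $H$ is a torus, normalized by all the $g_\gamma$. The
subgroup $\{\gamma\in\pi':g_\gamma\in H\}$ is then abelian, normal and
of finite index in the finitely generated group $\pi$. So is its
subgroup $\Delta$ of $|F|$-th powers, which $\delta\mapsto b_\delta$
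embeds as a lattice. Choosing logarithms on a basis of $\Delta$, we get
a linear map $L$ from $\R^k$ to the Lie algebra of $H$ such that
\begin{equation}\label{log}
\exp L(b_\delta)=g_\delta
\end{equation}
for all $\delta\in\Delta$.

Applying~\eqref{log} to $\gamma^{-1}\delta\gamma$ shows that
$\Ad(g_\gamma)LA_\gamma^{-1}$ also satisfies~\eqref{log}. This map
depends only on the class of $\gamma$ in $\pi/\Delta$, a finite group of
order $n$, say. The average $\bar L$ of these $n$ maps satisfies
$\Ad(g_\gamma)\bar L=\bar LA_\gamma$ for all $\gamma\in\pi$, and
$\exp\bar L(nb_\delta)=g_\delta^n$ for all $\delta\in\Delta$. Put
$\Gamma=\{\delta^n:\delta\in\Delta\}$ and
\[
\Phi_t(m,v)=\bigl(\exp(-t\bar Lv)\,m,\ v\bigr).
\]
This diffeomorphism preserves $\tilde S$, and the equivariance of
$\bar L$ gives
\[
\Phi_t\gamma\Phi_t^{-1}(m,v)=
\bigl(\exp(-t\bar Lb_\gamma)\,g_\gamma m,\ A_\gamma v+b_\gamma\bigr).
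\]
The right side is an isometry. For $t=1$ and $\gamma\in\Gamma$ it equals
$(m,v+b_\gamma)$.
\end{proof}

\begin{rmk}
Souls can be followed through this deformation as
in~\cite[Proposition 2.3]{BK}. Let $S$ be the soul built from a convex
exhaustion function $h$. On each $\{m\}\times\R^k$ the convex function
$h\circ q$ is bounded, hence constant. So it comes from a convex
exhaustion function on $M$, invariant under the $g_\gamma$ and thus
under $H$, and it descends to every $\tilde N/\rho_t(\pi)$. The souls
built from these functions are $C\subset M$ and $\tilde S/\rho_t(\pi)$.
\end{rmk}

\end{document}
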